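\documentclass[a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\one}{{\mathbf{1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{\Large\bf Sticky clusters of fluid particles\\
in the compressible Kraichnan model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relative motion of any number of fluid particles in the
Kraichnan model at intermediate compressibility. Gaw\c{e}dzki and Horvai
found a tuning of the Prandtl number that makes the distance between two
particles sticky. They asked whether the corresponding $N$-particle
processes exist and whether the two-particle glue parameter determines
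them. The answers were known only in a one-dimensional limiting case where
distinct particles move independently. We treat the whole intermediate
regime, in dimensions one, two and three. We construct all consistent
families of sticky $N$-particle motions and show that they are labeled by a
finite measure on $[0,1]$, of which the glue fixes only the mass. We prove
that the regularized $N$-particle motions converge under the tuning, and we
identify the measure that they select. Finally, we show that the structure
functions of a forced tracer of all orders $p\geq2$ scale in the limit with
one and the same anomalous exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

The $N$-point correlation function of a passively advected tracer is an
average over the joint motion of $N$ fluid particles. Any property of the
tracer that goes beyond its covariance, intermittency in particular,
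therefore depends on more than the separation of a pair. In the Gaussian,
time-decorrelated velocity ensemble of Kraichnan \cite{Kr} these joint
motions are diffusion processes, see \cite{FGV} for a review. When the
velocity is rough, their generators degenerate wherever two particles
coincide, and one has to decide what happens there.

At intermediate compressibility, particles can both meet and part. E and
Vanden-Eijnden \cite{EVE1,EVE2} observed that the outcome then depends on how
viscosity and diffusivity are removed. Gaw\c{e}dzki and Horvai \cite{GH}
identified a tuning under which the distance between two particles becomes
a sticky diffusion. They left the motion of $N$ particles as their main open
problem. That problem is the subject of this paper.

\subsection{The Kraichnan model}

We use the model of \cite{GH}. Velocity differences in $\RR^d$ are described
by the matrix
\[
D_\ell(r)=C_0\int\frac{1-\cos k\cdot r}{|k|^{d+\xi}}
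\Big[\frac{1-\wp}{d-1}(1-\hat k\otimes\hat k)+\wp\,\hat k\otimes\hat k\Big]
f_{\rm c}(\ell|k|)\,\dd k .
\]
Here $\hat k=k/|k|$, $0<\xi<2$, $\wp\in[0,1]$ is the compressibility degree
and $\ell\geq0$ is the viscous scale. The cutoff $f_{\rm c}$ is smooth,
positive, decreasing and rapidly decaying, with $f_{\rm c}(0)=1$ and
$f_{\rm c}'(0)=0$. For $d=1$ the bracket equals $1$ and $\wp=1$. Put
\[
a=\frac{d+\xi}{1+\xi\wp}-1,\quad a_2=\frac{d+2}{1+2\wp}-1,\quad
\alpha=1-a,\quad\beta=1-a_2,\quad z=2-\xi,\quad b=\frac\alpha z .
\]
We choose $C_0$ so that
$D_0(r)=|r|^\xi[\hat r\otimes\hat r+\frac a{d-1}(1-\hat r\otimes\hat r)]$,
the second term being absent for $d=1$.

Throughout we work in the {\bf intermediate regime}
\[
\frac{d-2}{2\xi}+\frac12<\wp<\frac d{\xi^2},\qquad\text{that is,}\qquad 0<b<1 .
\]
It forces $d\leq3$, $\wp>\frac12$ and $0<\alpha\leq\beta\leq1$. For $d=1$ it
is the range $0<\xi<1$, and $\alpha=\beta=1$. For $d\geq2$ we have $a>0$.

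The model has no integral scale, so it defines only relative motions. The
state space of $N$ particles is $E_N=(\RR^d)^N/\RR^d$, and functions on it
are translation invariant functions of $x=(x_1,\dots,x_N)$. We write $0$ for
the configuration in which all particles coincide. With diffusivity
$\kappa$, the generator is
\[
M_N^{\ell,\kappa}=-\sum_{i<j}D_\ell(x_i-x_j):\nabla_i\nabla_j
+\kappa\sum_i\nabla_i^2 .
\]

\subsection{Regularizing effects}

For $\ell>0$ this generator is realized by the differences of the solutions of
the It\^o equations
\begin{equation}\label{sde}
\dd X_i=V(\dd t,X_i)+\sqrt{2\kappa}\,\dd B_i .
\end{equation}
The $B_i$ are independent Brownian motions. The field $V$ is smooth in space
and Brownian in time, with covariance $D_\ell(x)+D_\ell(y)-D_\ell(x-y)$ per
unit time. We denote the semigroups by $P^{\ell,\kappa}_t$ and set
$Q^\ell_t=P_t^{\ell,0}$.

Let $f_1\partial_r^2+f_2\partial_r$ be the radial part of $D_1:\nabla\nabla$.
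Then $f_1>0$ and $f_2\geq0$ for $r>0$. Taylor expansion at the origin defines
a constant $c>0$ through
\[
f_1=cr^2+O(r^4),\qquad rf_2=a_2cr^2+O(r^4).
\]
The difference $D_1-D_0$ is bounded, since $(1-f_{\rm c}(|k|))|k|^{-d-\xi}$ is
integrable. Thus $f_1=r^\xi+O(1)$ and $rf_2=ar^\xi+O(1)$ at infinity. It
follows that $f_1h''+f_2h'=0$ has an increasing concave solution $h_1$ with
$h_1(0)=0$ and
\begin{equation}\label{hasym}
h_1'(r)\sim\alpha r^{\alpha-1}\quad(r\to\infty),\qquad
h_1'(r)\sim\beta c_*r^{\beta-1}\quad(r\to0),
\end{equation}
for some $c_*>0$. We set $h_\ell(r)=\ell^\alpha h_1(r/\ell)$ and
$h_0(r)=r^\alpha$. Each $h_\ell$ is subadditive. Moreover $h_\ell\leq Ch_0$,
$h_1(r)\leq Cr^\beta$, and $h_\ell\to h_0$ locally uniformly as $\ell\to0$.

The tuning of \cite{GH} reads
\begin{equation}\label{tuning}
\ell\to0,\qquad\kappa=\ell^\xi\delta^2,\qquad
\ell^{\,z-\alpha}\delta^{-\beta}\to\lambda\in(0,\infty].
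\end{equation}
Here $\delta$ is the ratio of the diffusive to the viscous scale, normalized
as in Appendices F and G of \cite{GH}. It tends to zero, and the Prandtl
number is proportional to $\delta^{-2}$.

\subsection{Statistics of fluid particles}

By a {\bf Lagrangian family} we mean a time-homogeneous Borel Markov family
with continuous paths on each $E_N$, $N\geq2$, with two properties:
\begin{itemize}
\item[(L1)] it solves the martingale problem for $M_N^{0,0}$ on
$C_c^\infty(E_N)$;
\item[(L2)] any $n$ of the $N$ particles, listed in any order, perform the
$n$-particle motion.
\end{itemize}
The simplest example is the coalescing family $Q_t=Q_t^0$, in which particles
stay together after they meet. It is recalled in Section \ref{sec:coal}.

Let $R$ be the separation of two particles. We call a family {\bf slowly
splitting} if, for some $C$ and all $r,t$,
\begin{equation}\label{slow}
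\EE_r|R_t|^\alpha\leq|r|^\alpha+Ct .
\end{equation}
The {\bf sticky process} of \cite{GH} with glue parameter
$\tilde\lambda\in(0,\infty]$ is the diffusion $\varrho$ on $[0,\infty)$ with
scale function $r^\alpha/\alpha$ and speed measure
$r^{a-\xi}\dd r+\tilde\lambda\delta_0$. Its generator
$M=r^\xi(\partial_r^2+\frac ar\partial_r)$ carries the boundary condition
$r^a\partial_rF|_{r=0}=\tilde\lambda\,MF(0)$, and
\begin{equation}\label{stickymart}
\varrho_t^\alpha-\frac\alpha{\tilde\lambda}\int_0^t\one(\varrho_s=0)\,\dd s
\quad\text{is a martingale.}
\end{equation}
The value $\tilde\lambda=\infty$ means absorption. A family in which $|R|$ is
sticky is therefore slowly splitting.

We shall measure how clusters break with the following functions. A {\bf cut}
of a set of labels is an ordered partition $(S,T)$ of it into two nonempty
parts. Put $k_\ell(r)=\frac12h_\ell(|r|)$ if $d\geq2$ and
$k_\ell(r)=\max(r,0)$ if $d=1$, so that $k_\ell(r)+k_\ell(-r)=h_\ell(|r|)$.
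Define
\begin{equation}\label{defH}
k^\ell_{S,T}(x)=\min_{i\in S,\,j\in T}k_\ell(x_i-x_j),\qquad
H^\ell_{S,T}=\lim_{t\to\infty}Q^\ell_tk^\ell_{S,T},\qquad H_{S,T}=H^0_{S,T}.
\end{equation}
We shall see that the limit exists. The $H_{S,T}$ are zero modes of the
coalescing flow, homogeneous of degree $\alpha$.

\subsection{Earlier results}

The phases of the model were found in \cite{GV,EVE1}. Le Jan and Raimond
\cite{LJR1,LJR2} constructed the instantaneously reflecting flow and the
coalescing flow. Recent rigorous work such as \cite{DGP} studies the former.
In the sticky case, \cite{GH} proves convergence of the stationary 2-point
structure function and conjectures convergence of the distance process.

The $N$-particle problem has been solved in the limiting case $d=1$, $\xi=0$,
where distinct particles are independent Brownian motions. After a first
example in \cite{LJR3}, Howitt and Warren \cite{HW} described consistent
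families of sticky Brownian motions by splitting rates, which are the moments
of a measure on $[0,1]$. Schertzer, Sun and Swart \cite{SSS} built these
flows from the Brownian web and net. The closest result to ours is due to
Warren \cite{W}, who proved convergence of the regularized $N$-particle
motions in that case and computed the rates. These works use the independence
of distinct particles and the order of the line. We know of no corresponding
result for $\xi>0$ or for $d>1$.

We take from \cite{HW} the description by rates and a measure, and the
functions $k_{S,T}$ for $d=1$. We take from \cite{W} the picture of a
Gaussian cloud of particles that the flow cuts in two. Viewing sticky flows as
perturbations of a coalescing one is in the spirit of \cite{SSS}, and
short-distance expansions in zero modes go back to \cite{BGK}.

\subsection{Main result}

\begin{theorem}[Classification]\label{th1}
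\
\begin{itemize}
\item[(a)] For every slowly splitting family the limits
\begin{equation}\label{defw}
w(m,n)=\lim_{t\to0}\,t^{-1}\,\EE_0H_{S,T}(X_t),\qquad|S|=m,\ |T|=n,
\end{equation}
exist, and $w(m,n)=\int_0^1q^{m-1}(1-q)^{n-1}\mu(\dd q)$ for a unique finite
measure $\mu$.
\item[(b)] This is a bijection from slowly splitting families onto all finite
measures on $[0,1]$ if $d=1$, and onto those symmetric under $q\mapsto1-q$ if
$d=2,3$. The $N$-particle motion determines, and is determined by, the rates
with $m+n\leq N$.
\item[(c)] The distance between two particles is the sticky process with
$\tilde\lambda=\alpha/(2\mu[0,1])$.
\end{itemize}
\end{theorem}

Thus sticky $N$-particle motions exist for every value of the glue, and the
glue does not determine them. In $d=2,3$ it does determine the motion of three
particles, since $w(1,2)=w(2,1)=\frac12w(1,1)$. It fails for four:
$\mu=\delta_{1/2}$ and $\mu=\frac12(\delta_0+\delta_1)$ give different values
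of $w(2,2)$.

Next we find the family that viscosity and diffusivity select. Fix a unit
vector $e$, with $e=1$ if $d=1$. For $s\in\RR^N$ let
\begin{equation}\label{defGamma}
\Gamma_{S,T}(s)=\lim_{\eta\downarrow0}\eta^{-\beta}
H^1_{S,T}(\eta s_1e,\dots,\eta s_Ne),\qquad
J=\frac{4\beta\,(c/2)^{1-\beta/2}}{{\rm B}(\frac d2,\frac\beta2)},
\end{equation}
where ${\rm B}$ is the Beta function. The limit is shown to exist in Appendix
\ref{app:line}.

\begin{theorem}[Convergence]\label{th2}
Under the tuning \eqref{tuning}, for every $N$ and every initial
configuration, the regularized motion converges in law on $C(\RR_+,E_N)$. The
limit is the slowly splitting family with
\begin{equation}\label{rates}
w(m,n)=\frac J\lambda\,
\frac{\EE\,\Gamma_{S,T}(G_1,\dots,G_{m+n})}{\EE|G_1-G_2|^\beta},
\end{equation}
where the $G_i$ are independent standard real Gaussian variables. Its glue
parameter is $\tilde\lambda=\alpha\lambda/(c_*J)$. For $d=1$, with $\Phi$ the
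normal distribution function,
\begin{equation}\label{rates1}
w(m,n)=\frac1\lambda\sqrt{\frac{2c}\pi}\int_\RR\Phi(y)^m(1-\Phi(y))^n\,\dd y .
\end{equation}
\end{theorem}

The case $N=2$ proves the conjecture of \cite{GH}, with the value of
$\tilde\lambda$ predicted there. Formula \eqref{rates1} shows that the rates
found in \cite{W} at $\xi=0$ keep their form for all $0<\xi<1$.

Finally, consider a tracer $\theta$ that starts from zero and is driven by a
Gaussian source with covariance $\delta(t-t')\chi(x-x')$. We take $\chi$
nonzero, radial, Lipschitz and vanishing at infinity.

\begin{theorem}[Saturation of exponents]\label{th3}
Assume \eqref{tuning} with $\lambda<\infty$ and fix $t>0$. The
finite-dimensional distributions of $\theta(t,\cdot)$ converge. In the limit,
for every real $p>2b$ there is $C$ such that for all small $r$
\[
C^{-1}|r|^\alpha\leq\EE|\theta(t,r)-\theta(t,0)|^p\leq C|r|^\alpha .
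\]
\end{theorem}

Since $2b<2$, the anomalous exponent $1-a$ found in \cite{GH} at order two is
the exponent at every higher order. Dimensional analysis would give $pz/2$.

The proofs rest on one observation. Over a time $t$, a slowly splitting
semigroup differs from $Q_t$ by $O(t)$ on $\alpha$-H\"older functions, whereas
$Q_t$ maps bounded functions to such functions at the integrable cost
$t^{-b}$. Stickiness can therefore be treated as a perturbation of
coalescence. Section \ref{sec:coal} studies the coalescing flow and proves a
short-distance expansion that identifies the perturbation. Sections
\ref{sec:class}, \ref{sec:limit} and \ref{sec:tracer} prove the three
theorems in turn. Three auxiliary lemmas are proved in the Appendices. We use
standard facts on martingale problems \cite{SV} and on one-dimensional
diffusions \cite{RY}. Constants $C$ may depend on $N$, but never on $\ell$ or
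$\delta$.

\section{The coalescing flow}\label{sec:coal}

\subsection{Construction and H\"older bounds}

On configurations of distinct points, $M_N^{0,0}$ has smooth coefficients and
is elliptic. Indeed, its symbol at $(p_j)$, $\sum p_j=0$, is at least a
positive multiple of
$\int|\sum_j(\hat k\cdot p_j)e^{ik\cdot x_j}|^2|k|^{-d-\xi}\dd k$, which
vanishes only if all $p_j$ do. So the martingale problem has a unique solution
up to the first collision. Merging the colliding particles and iterating
defines $Q_t$, as in \cite{LJR2}. It is the only solution in which particles
that meet stay together. Uniqueness implies (L2), isotropy, and invariance
under the scaling $x\to\eta x$, $t\to\eta^zt$.

Since $|D_\ell(r)|\leq C|r|^\xi$, the Burkholder and Gronwall inequalities give
\begin{equation}\label{mom}
\EE_x\sup_{s\leq t}|X_s-x|^{2p}\leq C_{p,x}\,t^p\qquad(t\leq1,\ p\geq1)
\end{equation}
for every solution of the martingale problem for $M_N^{\ell,\kappa}$. The
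bound is uniform in $\ell$, in $\kappa\leq1$ and in bounded $x$. Under
$Q^\ell$, $\ell\geq0$, the processes $h_\ell(|R_t|)$ and $k_\ell(R_t)$ are
thus true martingales. Under $Q$, $|R|^{z/2}$ is a multiple of an absorbed
Bessel process of index $-b$. Its survival probability is an incomplete Gamma
function \cite[Eq.~(2.24)]{GV}, whence
\begin{equation}\label{surv}
\PP_r(R_t\neq0)\leq C|r|^\alpha t^{-b}.
\end{equation}

Let $[g]_\ell$ be the least $L$ such that
$|g(x)-g(y)|\leq L\sum_ih_\ell(|x_i-y_i|)$ for all $x,y\in(\RR^d)^N$.

\begin{lemma}\label{holder}
We have $[P^{\ell,\kappa}_tg]_\ell\leq[g]_\ell$, $\ [Q_tg]_0\leq[g]_0$ and
$[Q_tf]_0\leq Ct^{-b}\|f\|_\infty$.
\end{lemma}

\begin{proof}
Run the $2N$ particles starting from $x$ and $y$ together. If $\kappa>0$, give
$X_i$ and $Y_i$ the same noise $B_i$. Then $X_i-Y_i$ is a pair separation
under $Q^\ell$. The martingale property gives the first two bounds and
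\eqref{surv} gives the third.
\end{proof}

\begin{lemma}\label{compact}
Every sequence $(\ell_n,\kappa_n)\to(0,0)$ with $\ell_n>0$ has a subsequence
along which, for all $N$ and all $x_n\to x$, the laws started at $x_n$
converge to those of a Lagrangian family started at $x$. If $\kappa_n=0$, the
limit is $Q$.
\end{lemma}

\begin{proof}
The moment bounds give tightness. Choose a subsequence that converges for all
$N$ and a countable dense set of starting points. In the coupling above,
Doob's inequality gives
$\PP(\sup_th_\ell(|X_i-Y_i|)>\varepsilon)\leq C|x_i-y_i|^\alpha/\varepsilon$.
So the laws are equicontinuous in the starting point and converge whenever
$x_n\to x$. The semigroups then converge locally uniformly on bounded
continuous functions, and the Markov property passes to the limit. So do (L2)
and, since $D_\ell\to D_0$ locally uniformly, (L1). If $\kappa_n=0$, then
$|R_t|^\alpha$ is a nonnegative martingale in the limit, so it stays at zero
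once there.
\end{proof}

\subsection{Zero modes}

A minimum of martingales is a supermartingale. Hence $Q^\ell_tk^\ell_{S,T}$
decreases in $t$ and the limit in \eqref{defH} exists. It satisfies
\[
Q^\ell_tH^\ell_{S,T}=H^\ell_{S,T},\qquad[H^\ell_{S,T}]_\ell\leq1,\qquad
H^\ell_{S,T}(x)=\ell^\alpha H^1_{S,T}(x/\ell)\quad(\ell>0).
\]
For $d\geq2$ it is invariant under $O(d)$ and symmetric in $S,T$. Call a
configuration {\bf binary} if it occupies at most two points. Started from
such a configuration, $k^\ell_{S,T}$ is a martingale, so
$H^\ell_{S,T}=k^\ell_{S,T}$ there. For $d=1$ the order of the particles is
preserved, and this equality holds everywhere.

The distance to the binary configurations is controlled by
\[
\Delta_\ell(x)=\sum_{i<j<k}\min\big\{h_\ell(|x_i-x_j|),\,h_\ell(|x_j-x_k|),\,
h_\ell(|x_i-x_k|)\big\}.
\]
To see this, take two particles at maximal distance and move each of the
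others to the nearer of the two. This costs at most $\Delta_\ell(x)$. In
particular,
\begin{equation}\label{binary}
|g|\leq[g]_\ell\,\Delta_\ell\qquad\text{if $g$ vanishes on binary
configurations.}
\end{equation}

\begin{lemma}\label{modes}
$Q_t\Delta_0\to0$ locally uniformly as $t\to\infty$. Consequently
$H^\ell_{S,T}\to H_{S,T}$ locally uniformly as $\ell\to0$, and for
$i\notin S\cup T$
\begin{equation}\label{sumrule}
H_{S,T}=H_{S\cup\{i\},T}+H_{S,T\cup\{i\}} .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat three particles. Then $\Delta_0$ is a minimum of
martingales, so $Q_t\Delta_0$ decreases to a $Q$-invariant function $U$ with
$0\leq U\leq\Delta_0$. By Lemma \ref{holder} and scaling, $U$ is continuous
and homogeneous of degree $\alpha$. The function
$\Sigma=\sum_{i<j}|x_i-x_j|^\alpha$ is also invariant. Let $u$ be the maximum
of $U/\Sigma$, attained at $x^*$.

Suppose $u>0$. Then the points of $x^*$ are distinct. The function $u\Sigma-U$
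is nonnegative, invariant and zero at $x^*$, so it vanishes along almost every
path from $x^*$. By ellipticity and the support theorem, it vanishes on the
connected component of $x^*$ among configurations of distinct points. The
closure of that component contains a point with $\Delta_0=0<\Sigma$, which is
a contradiction. So $U=0$, and Dini's theorem gives local uniformity.

By \eqref{binary} and invariance,
$|H^\ell_{S,T}-Q^\ell_tk^\ell_{S,T}|\leq2Q^\ell_t\Delta_\ell$ for all
$\ell\geq0$. Let $\ell\to0$, using Lemma \ref{compact} and the moment bounds,
and then $t\to\infty$. This gives pointwise convergence, which is locally
uniform by equicontinuity. Finally, the difference of the two sides of
\eqref{sumrule} is invariant and vanishes on binary configurations. It is
therefore bounded by $3Q_t\Delta_0$ for every $t$.
\end{proof}

\subsection{Short-distance expansion}

Fix $x\in E_N$. Its {\bf blocks} are the classes of coinciding particles, and
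the {\bf leader} of a block is its smallest label. For any configuration $y$,
let $\Pi y$ be obtained by moving each particle to the position in $y$ of its
leader. Put $\rho(y)=\sum_i|y_i-(\Pi y)_i|^\alpha$. Both $\Pi$ and $\rho$
refer to the blocks of $x$.

\begin{proposition}\label{fusion}
Let $g=Q_tf$ with $f\in C_c^\infty(E_N)$ and $t>0$. There are numbers
$\partial_{S,T}g(x)$, indexed by the cuts of the blocks of $x$ and bounded in
modulus by $N[g]_0$, such that as $y\to x$
\begin{equation}\label{fus}
g(y)=g(\Pi y)+\sum_{(S,T)}H_{S,T}(y)\,\partial_{S,T}g(x)+o(\rho(y)).
\end{equation}
\end{proposition}

\begin{proof}
Write $g_t=Q_tf$. Since $\|Q_sf-f\|_\infty\leq Cs$, Lemma \ref{holder} gives
\begin{equation}\label{timecont}
[g_{t+s}-g_t]_0\leq Cs\,t^{-b}.
\end{equation}
We use Lemma \ref{pair} of Appendix \ref{app:pair}, which concerns a pair
conditioned never to merge. The conditioned law is denoted by $\hat\PP$.

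\emph{Step 1: one block cut into two clumps.} Let $(S,T)$ be a cut of a block
$A$ whose leader is in $T$. If $v=\Pi v$, let $v^r$ be obtained from $v$ by
displacing the particles of $S$ by $r\neq0$, and set
\[
\phi_t(r,v)=|r|^{-\alpha}\big(g_t(v^r)-g_t(v)\big).
\]
This function is continuous and bounded by $N[g_t]_0$. We claim that
\begin{equation}\label{equi}
\phi_t(r,v)-\phi_t(r,x)\to0\qquad\text{as }(r,v)\to(0,x).
\end{equation}
Place the leader of $A$ at the same point in $v$ and $x$, and run the
particles of $v^r,v,x^r,x$ in one coalescing motion. Consider the alternating
sum of the four values of $f$ at time $t$. It vanishes if the displaced clump
has merged with the leader. It also vanishes if the two copies of every other
block have merged. By Lemma \ref{pair}(iii) its mean is $o(|r|^\alpha)$, which
is \eqref{equi}.

Now start from $x^r$ and let $R$ be the separation of the two clumps. The
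Markov property gives $\phi_t(r,x)=\hat\EE\,\phi_{t-s}(R_s,\Pi X_s)$. By
\eqref{timecont}, \eqref{equi} and Lemma \ref{pair}(ii),
\[
\phi_t(r,x)-\hat\EE\,\phi_t(R_s,x)\to0\qquad\text{as }(r,s)\to0 .
\]
For fixed $s$, the second term converges as $r\to0$ by Lemma \ref{pair}(i).
Hence so does $\phi_t(r,x)$. For $d\geq2$ we define both $\partial_{S,T}g(x)$
and $\partial_{T,S}g(x)$ as its limit. For $d=1$ we define them as its limits
from the right and from the left. At $y=v^r$ we have $H_{S,T}=k_0(r)$ and
$H_{T,S}=k_0(-r)$, while all other terms of the sum in \eqref{fus} vanish. So
\eqref{fus} holds for these configurations.

\emph{Step 2: one block of arbitrary shape.} Consider configurations $y$ in
which every block but $A$ is collapsed. Let $u(y)$ be the remainder in
\eqref{fus}, and let $\Delta_A$ be $\Delta_0$ evaluated on the particles of
$A$. We have $[u]_0<\infty$ and $|u|\leq C\rho$. Moving the particles of $A$
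to a binary configuration and using Step 1, we get
\[
|u(y)|\leq C\Delta_A(y)+\rho(y)\,\omega(|y-x|),
\]
with $\omega$ bounded and $\omega(0+)=0$. The $H_{S,T}$ are invariant, and
$\Pi$ maps coalescing motions to coalescing motions. So \eqref{timecont} gives
$|Q_su(y)-u(y)|\leq C_t\,s\rho(y)$. Choose $s=K\rho(y)^{1/b}$. By scaling and
the Cauchy--Schwarz inequality,
\[
\frac{|u(y)|}{\rho(y)}\leq C_t\,s+C\sup_{\rho=1}Q_K\Delta_A
+C_K\big(\EE_y\,\omega(|X_s-x|)^2\big)^{1/2}.
\]
The first and last terms vanish as $y\to x$. The middle one vanishes as
$K\to\infty$, by Lemma \ref{modes}.

\emph{Step 3: several blocks.} Let $\Pi^A$ collapse all blocks except $A$, and
run the coalescing motion from $y$. The quantity
\[
f(X_t)-f(\Pi X_t)-\sum_A\big(f(\Pi^AX_t)-f(\Pi X_t)\big)
\]
vanishes unless at least two blocks are uncollapsed at time $t$. By Lemma
\ref{pair}(iii) this has probability $o(\rho(y))$. Take expectations and apply
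Step 2 to each $\Pi^Ay$.
\end{proof}

\section{The sticky processes}\label{sec:class}

Here we prove Theorem \ref{th1}. Until Section \ref{sec:exist}, $P_t$ is a
given slowly splitting family.

\subsection{Comparison with coalescence}

\begin{lemma}\label{compare}
We have $\|P_tg-Q_tg\|_\infty\leq Ct[g]_0$ and
$\|P_tf-Q_tf\|_\infty\leq Ct^{1-b}\|f\|_\infty$.
\end{lemma}

\begin{proof}
From the motion $X$ we build a second motion $Y$ with the same starting point.
Each cluster of coinciding $Y$-particles follows the $X$-particle that carries
its smallest label. Clusters that meet are merged. The process $Y$ is
continuous, solves the martingale problem and coalesces, so it has law $Q$.

Let $\zeta_{jk}$ be the first meeting time of $X_j$ and $X_k$. Each label is
linked to the one it follows by a chain of distinct pairs that have met. By
subadditivity,
\[
|X_i(t)-Y_i(t)|^\alpha\leq\sum_{j<k}|X_j(t)-X_k(t)|^\alpha\,
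\one(\zeta_{jk}\leq t).
\]
A pair stopped at its meeting time $\zeta$ is a coalescing pair. Hence
$\EE_r[|R_t|^\alpha;\zeta\leq t]=\EE_r|R_t|^\alpha-|r|^\alpha\leq Ct$, which
proves the first bound. For the second, take $f\in C_c^\infty$ and
$\tau=t/n$, and write
\[
P_tf-Q_tf=\sum_{j=0}^{n-1}P_{j\tau}(P_\tau-Q_\tau)Q_{t-(j+1)\tau}f .
\]
The last term is at most $C\tau[f]_0$. By Lemma \ref{holder} the others add up
to at most $Ct^{1-b}\|f\|_\infty$. Let $n\to\infty$. The resulting bound in
total variation extends to bounded Borel $f$.
\end{proof}

In particular, $\PP_0(X_t\neq0)\leq Ct^{1-b}$.

\subsection{Splitting rates}

Let $H=H_{S,T}$ and $\varphi(t)=P_tH(0)$. The function $P_\tau H-H$ is bounded
by $C\tau$ and equals $\varphi(\tau)$ at $0$. Therefore
\[
\varphi(t+\tau)-\varphi(t)=P_t(P_\tau H-H)(0)=\varphi(\tau)+O(\tau t^{1-b}).
\]
Summing, we obtain $\varphi(t)/t=\varphi(\tau)/\tau+O(t^{1-b}+\tau/t)$ for
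$\tau<t$. So the limit \eqref{defw} exists. By (L2) it depends only on $m$ and
$n$. The rates are nonnegative, and \eqref{sumrule} gives
\begin{equation}\label{wcons}
w(m,n)=w(m+1,n)+w(m,n+1).
\end{equation}
Hausdorff's moment theorem now yields the measure $\mu$. For $d\geq2$ the
rates are symmetric, hence so is $\mu$. This proves (a).

\subsection{Duhamel formula and uniqueness}

For $g$ as in Proposition \ref{fusion} define
\[
\mathcal Bg(x)=\sum_{(S,T)}w(|S|,|T|)\,\partial_{S,T}g(x),
\]
the sum running over the cuts of the blocks of $x$. We claim that
\begin{equation}\label{gen}
\lim_{\tau\to0}\tau^{-1}(P_\tau g-Q_\tau g)(x)=\mathcal Bg(x).
\end{equation}
In the coupling of Lemma \ref{compare}, $Y=\Pi X$ until two leaders meet. By
\eqref{mom} they meet before time $\tau$ with probability $O(\tau^2)$. So the
difference in \eqref{gen} equals $\EE_x[g(X_\tau)-g(\Pi X_\tau)]+O(\tau^2)$.
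Insert \eqref{fus}. By (L2) and \eqref{defw}, the sum over cuts contributes
$\tau\mathcal Bg(x)+o(\tau)$. The remainder is bounded by
$\rho(X_\tau)\omega(|X_\tau-x|)$, with $\omega$ bounded and $\omega(0+)=0$.
Its mean is $o(\tau)$. Indeed, $\EE_x\rho(X_\tau)\leq C\tau$ by \eqref{slow},
and for any $\varepsilon>0$ the event $|X_\tau-x|>\varepsilon$ contributes
$O(\tau^2)$ by \eqref{mom}. This proves \eqref{gen}.

Let $f\in C_c^\infty(E_N)$. The function $s\mapsto P_sQ_{t-s}f(x)$ is
Lipschitz by Lemmas \ref{holder} and \ref{compare}. By \eqref{gen},
\eqref{timecont} and dominated convergence, its right derivative at $s<t$ is
$P_s\mathcal BQ_{t-s}f(x)$. Thus
\begin{equation}\label{duhamel}
P_tf=Q_tf+\int_0^tP_s\,\mathcal B\,Q_{t-s}f\,\dd s,\qquad
\|\mathcal BQ_tf\|_\infty\leq Ct^{-b}\|f\|_\infty .
\end{equation}
The operator $\mathcal B$ depends on the family only through the rates with
$m+n\leq N$. Suppose that two families share these rates. Let $v(t)$ be the
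supremum, over $s\leq t$ and $x\in E_N$, of the total variation distance
between their transition probabilities. Then \eqref{duhamel} gives
$v(t)\leq Ct^{1-b}v(t)$. So $v(t)=0$ for small $t$, and for all $t$ by the
semigroup property. This proves the uniqueness statements in (b).

To prove (c), take $N=2$ and $f$ radial. Then $g=Q_tf$ is radial and
\[
\mathcal Bg=2w(1,1)\,\one_{\{0\}}\,\lim_{r\to0}|r|^{-\alpha}(g(r)-g(0)).
\]
The sticky process $\varrho$, stopped at zero, has the law of $|R|$ under $Q$.
By \eqref{stickymart} it obeys \eqref{slow}, so Lemma \ref{compare} applies to
it. In particular $\PP_0(\varrho_t=0)\to1$ as $t\to0$, and hence
$\EE_0\varrho_t^\alpha\sim\alpha t/\tilde\lambda$. The derivation of
\eqref{duhamel} then applies to $\varrho$ on radial functions, with
$\alpha/\tilde\lambda$ in place of $2w(1,1)$. When these two numbers agree,
the uniqueness argument identifies the semigroup of $\varrho$ with $P_t$ on
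radial functions.

\subsection{Existence}\label{sec:exist}

Let $\mu$ be given, symmetric if $d\geq2$, and define $w$ by its moments. We
add to the coalescing motion Poisson kicks with generator
\[
\mathcal J_\varepsilon g(x)=\varepsilon^{-\alpha}\sum_{(S,T)}w(|S|,|T|)
\big(g(x+\varepsilon e\one_S)-g(x)\big).
\]
The sum now runs over all cuts of $\{1,\dots,N\}$, and a kick displaces the
particles of $S$ by $\varepsilon e$. Call the resulting semigroups
$P^\varepsilon_t$. They satisfy (L2) by \eqref{wcons}, because a kick of all
the observed particles is a translation.

A difference $X_i-X_j$ jumps by $\varepsilon e$ and by $-\varepsilon e$ at the
same rate $\varepsilon^{-\alpha}w(1,1)$. So it is a martingale, and its jump
part has variance $O(\varepsilon^{2-\alpha}t)$. Likewise
$\|\mathcal J_\varepsilon f\|_\infty=O(\varepsilon^{2-\alpha})$ for
$f\in C_c^\infty$. The coupling of Lemma \ref{holder} still works if $X_i$ and
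$Y_i$ receive the same kicks. The proof of Lemma \ref{compact}, carried out in
the Skorokhod space, thus yields a Lagrangian family $P_t$ as a limit along a
sequence $\varepsilon\to0$. Second moments stay bounded, so expectations of
functions that grow like $|x|^\alpha$ converge.

Decomposing at the last kick gives
\[
P^\varepsilon_tg=Q_tg+\int_0^tP^\varepsilon_s\mathcal J_\varepsilon Q_{t-s}g\,\dd s,
\qquad\|\mathcal J_\varepsilon g\|_\infty\leq C[g]_0,
\]
uniformly in $\varepsilon$. We use this three times. With
$g=|x_1-x_2|^\alpha$, it shows that the limit is slowly splitting. With
$g=\one_{\{x\neq0\}}$, it gives $\PP_0^\varepsilon(X_s\neq0)\leq Cs^{1-b}$.
With $g=H_{S,T}$, it then gives
\[
P^\varepsilon_tH_{S,T}(0)=t\,\mathcal J_\varepsilon H_{S,T}(0)+O(t^{2-b}).
\]
A kick from $0$ produces a binary configuration, where $H_{S,T}=k^0_{S,T}$. So
$\mathcal J_\varepsilon H_{S,T}(0)$ equals $w(m,n)$ if $d=1$, and
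$\frac12(w(m,n)+w(n,m))=w(m,n)$ if $d\geq2$. The limit has the prescribed
rates, and Theorem \ref{th1} is proved.

\section{Exact limit of the regularized motions}\label{sec:limit}

We turn to Theorem \ref{th2}. By Lemma \ref{compact} and Theorem \ref{th1}, it
suffices to show that every subsequential limit is slowly splitting and has
the rates \eqref{rates}. We measure lengths in units of $\ell$ and times in
units of $\ell^z$. The motion is then a process $\bar X$ with semigroup
$\bar P_s=P_s^{1,\delta^2}$.

\subsection{The limit is slowly splitting}

Solve \eqref{sde} with and without noise, in the same field and from the same
points. Since the field is Lipschitz in mean square, the two solutions are at
mean square distance at most $C\delta^2$ up to time $1$. As
$h_1(r)\leq Cr^\beta$, we get
$\|\bar P_sg-Q^1_sg\|_\infty\leq C\delta^\beta[g]_1$ for $s\leq1$. If $g$ is
$Q^1$-invariant, iteration gives
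\begin{equation}\label{step}
\|\bar P_sg-g\|_\infty\leq C(1+s)\,\delta^\beta[g]_1\qquad(s\geq0).
\end{equation}
For $g=h_1(|x_1-x_2|)$ this reads, in the original units,
\[
\EE_rh_\ell(|R_t|)\leq h_\ell(|r|)+C(\ell^\alpha+t\ell^{\alpha-z})\delta^\beta .
\]
So every limit obeys \eqref{slow} with constant $C/\lambda$. If
$\lambda=\infty$, then $\mu=0$ and we are done. From now on $\lambda<\infty$.

\subsection{Time spent in the diffusive range}

We show that a cluster started at $0$ mostly has size $O(\delta)$. More
precisely, for $K\geq1$, $L\leq1$, $t\leq1$ and $\ell$ small enough,
\begin{equation}\label{core}
\sup_{s\leq t\ell^{-z}}\PP_0\big(|\bar X_1(s)-\bar X_2(s)|>K\delta\big)
\leq C\big(K^{-\beta}+L^{z-\alpha}+tL^{-2}\big).
\end{equation}
The distance is a diffusion with generator
$(f_1+2\delta^2)\partial_r^2+(f_2+2\delta^2\frac{d-1}r)\partial_r$. The ratio
of its two coefficients differs from $f_2/f_1$ by $O(\delta^2/(rf_1))$. The
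integral of this error over $[\delta,\infty)$ is bounded uniformly in
$\delta$. So, on $[\delta,\infty)$, the speed measure $\mathsf m$ can be
normalized to have a density comparable to $1/(f_1h_1')$. By \eqref{hasym},
this is comparable to $r^{-1-\beta}$ for $r\leq1$ and to $r^{z-\alpha-1}$ for
$r\geq1$. Hence
\[
\frac{\mathsf m((K\delta,L/\ell])}{\mathsf m([0,L/\ell])}
\leq C\,\frac{(K\delta)^{-\beta}+(L/\ell)^{z-\alpha}}{\delta^{-\beta}}
\leq C\big(K^{-\beta}+L^{z-\alpha}\big).
\]
Reflect the distance at $L/\ell$. Started at $0$, the reflected process is
stochastically dominated by its stationary version, whose law is the
normalized speed measure. By \eqref{mom}, the level $L/\ell$ is reached before
time $t\ell^{-z}$ with probability at most $CtL^{-2}$. This proves
\eqref{core}.

\subsection{Flux out of the diffusive range}

Let $(S,T)$ be a cut of $\{1,\dots,N\}$ and $\bar H=H^1_{S,T}$. For an integer
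$\tau\geq1$ put
\[
\Psi(y)=\tau^{-1}\delta^{-\beta}(\bar P_\tau\bar H-\bar H)(\delta y).
\]
By \eqref{step} and Lemma \ref{holder},
\begin{equation}\label{Psi}
|\Psi|\leq C,\qquad|\Psi(y)-\Psi(0)|\leq CK^\beta/\tau\quad\text{if
${\rm diam}\,y\leq K$.}
\end{equation}
We compute $\Psi(0)$ as $\delta\to0$ and then $\tau\to\infty$.

The coefficients of the generator of $\bar X/\delta$ converge locally
uniformly, with uniformly quadratic growth, to those of the linear system
\begin{equation}\label{linear}
\dd Z_i=\dd\mathcal A\,Z_i+\sqrt2\,\dd B_i,\qquad Z_i(0)=0,\qquad
\mathcal A(t)=\nabla V(t,0).
\end{equation}
The limiting martingale problem is well posed. So $\bar X(\tau)/\delta$
converges to $Z(\tau)$ in $E_N$, in law and with bounded moments. The
functions $\delta^{-\beta}\bar H(\delta\,\cdot)$ vanish at $0$ and are
$\beta$-H\"older uniformly in $\delta$. Therefore
\[
\Psi(0)=\tau^{-1}\delta^{-\beta}\,\EE\bar H(\delta Z(\tau))+o(1).
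\]
Given $\mathcal A$, the $Z_i(\tau)$ are independent centered Gaussian vectors
with a common covariance. Let $\sigma_1^2\geq\sigma_2^2\geq\dots$ be its
eigenvalues and $u_1,u_2,\dots$ its unit eigenvectors. For $d=1$ take $u_1=1$
and $\sigma_2=0$. Then $Z_i(\tau)=\sum_k\sigma_kG_{ik}u_k$, with standard
Gaussian variables $G_{ik}$ independent of each other and of $\mathcal A$.

Dropping the terms with $k\geq2$ changes
$\delta^{-\beta}\EE\bar H(\delta Z(\tau))$ by $O(\EE\sigma_2^\beta)$. What
remains is a collinear configuration. By isotropy, Lemma \ref{line} of
Appendix \ref{app:line} and dominated convergence, it contributes
$\EE\sigma_1^\beta\;\EE\Gamma_{S,T}(G)$ in the limit. In the same way,
\[
\EE|Z_1(\tau)-Z_2(\tau)|^\beta=\EE\sigma_1^\beta\;\EE|G_1-G_2|^\beta
+O(\EE\sigma_2^\beta).
\]
Lemma \ref{lin} of Appendix \ref{app:lin} states that the left hand side is
asymptotic to $J\tau$ and that $\EE\sigma_2^\beta=o(\tau)$. Let $w_*$ denote
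the right hand side of \eqref{rates}. We have shown that
\begin{equation}\label{Psi0}
\epsilon_\tau\equiv\limsup_{\delta\to0}|\Psi(0)-\lambda w_*|\to0
\qquad\text{as }\tau\to\infty .
\end{equation}

\subsection{Identification of the rates}

With $j_*=\lfloor t\ell^{-z}/\tau\rfloor$, the Markov property and
\eqref{step} give
\[
P^{\ell,\kappa}_tH^\ell_{S,T}(0)=\ell^\alpha\delta^\beta\tau
\sum_{j<j_*}\EE_0\Psi\big(\bar X(j\tau)/\delta\big)
+O(\ell^\alpha\delta^\beta\tau).
\]
By \eqref{tuning}, $\ell^\alpha\delta^\beta\tau j_*\to t/\lambda$. Along our
subsequence the left hand side tends to $P_tH_{S,T}(0)$, by Lemma \ref{modes}
and the moment bounds. Apply \eqref{core} to every pair and use \eqref{Psi}
and \eqref{Psi0}. The result is
\[
\big|t^{-1}P_tH_{S,T}(0)-w_*\big|\leq
C\big(\epsilon_\tau+K^\beta/\tau+K^{-\beta}+L^{z-\alpha}+tL^{-2}\big).
\]
Now let $\tau\to\infty$, $K\to\infty$, $t\to0$ and $L\to0$, in this order.
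This proves \eqref{rates}.

For two particles $H^1_{S,T}=k_1(x_1-x_2)$, so $w(1,1)=c_*J/(2\lambda)$.
Theorem \ref{th1}(c) then gives $\tilde\lambda$. For $d=1$ we have
$\Gamma_{S,T}(s)=\max(\min_Ss_i-\max_Ts_j,0)$, whose Gaussian mean is the
integral in \eqref{rates1}. Also $\EE|G_1-G_2|=2/\sqrt\pi$ and
$J=2\sqrt{2c}/\pi$. Theorem \ref{th2} is proved.

\section{Consequences for the tracer transport}\label{sec:tracer}

We prove Theorem \ref{th3}. Let $\mathsf f$ be a centered Gaussian field,
Brownian in time with spatial covariance $\chi$, and independent of $V$ and
$B$. After reversing time, the Lagrangian representation of the regularized
tracer \cite[Sect.~1]{GH} reads
\[
\theta(t,x)=\EE_B\int_0^t\mathsf f(\dd s,X^x_s),
\]
where $X^x$ solves \eqref{sde} from $x$ and $\EE_B$ averages over the noise.

\subsection{Correlation functions}

Given $V$, the tracer is a centered Gaussian field with variance at most
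$\chi(0)t$. Its moments therefore determine its law. By Wick's rule they are
\[
F_N(t,x)=\sum_{\rm pairings}\EE_x\prod_{\{i,j\}}
\int_0^t\chi\big(X_i(s)-X_j(s)\big)\,\dd s .
\]
They are translation invariant, so $\theta(t,\cdot)$ is homogeneous. They
converge locally uniformly by Theorem \ref{th2} and Lemma \ref{compact}, which
proves convergence of the finite-dimensional distributions.

By concavity, $\min(1,r)\leq h_\ell(r)/h_\ell(1)$. The coupling of Lemma
\ref{holder} thus gives $[F_N(t)]_\ell\leq C_t$. Write
$\Theta=\theta(t,r)-\theta(t,0)$. Expanding the power, we find in the limit
\begin{equation}\label{even}
\EE\,\Theta^n\leq C_{t,n}|r|^\alpha\qquad\text{for even }n .
\end{equation}
The limiting function $F_2(t)=\int_0^tP_s\chi\,\dd s$ lies in the domain of
the sticky generator, with $MF_2(t)=P_t\chi-\chi$. The boundary condition gives
\begin{equation}\label{second}
\EE\,\Theta^2\sim\frac{2\tilde\lambda}\alpha\big(\chi(0)-P_t\chi(0)\big)
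|r|^\alpha\qquad(r\to0).
\end{equation}
The coefficient is positive. Indeed, $\PP_0(R_t\neq0)>0$, and a positive
definite function vanishing at infinity has $\chi(r)<\chi(0)$ for $r\neq0$.

\subsection{Small increments are negligible}

Let $\psi$ be bounded, with $\psi(0)=0$ and $\psi''$ bounded and continuous.
Put $u_t(r)=\EE\psi(\theta(t,r)-\theta(t,0))$. We first show, in the
regularized model, that
\begin{equation}\label{jensen}
\|u_{t+\tau}-Q^\ell_\tau u_t\|_\infty\leq C\tau\|\psi''\|_\infty .
\end{equation}
In law, $\theta(t+\tau,x)=\theta(\tau,x)+\EE_B\,\theta'(t,X^x_\tau)$, where
$\theta'$ is an independent copy of the tracer. Given $V$ and $\theta'$, the
first term is centered with variance at most $\chi(0)\tau$. By Taylor's
formula, dropping it changes $u_{t+\tau}$ by $O(\tau\|\psi''\|_\infty)$.

Set $\Xi=\theta'(t,X^r_\tau)-\theta'(t,X^0_\tau)$, with the \emph{same} noise
$B$ in both trajectories. Their separation then has law $Q^\ell$, so
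$\EE\psi(\Xi)=Q^\ell_\tau u_t(r)$. On the other hand,
$|\EE_B\psi(\Xi)-\psi(\EE_B\Xi)|\leq\frac12\|\psi''\|_\infty{\rm Var}_B\,\Xi$,
and
\begin{align*}
\EE\,{\rm Var}_B\,\Xi&\leq4\big(F_2(t,0)-P^{\ell,\kappa}_\tau F_2(t)(0)\big)\\
&=4\Big(\int_0^\tau-\int_t^{t+\tau}\Big)P^{\ell,\kappa}_s\chi(0)\,\dd s
\ \leq\ 8\chi(0)\tau .
\end{align*}
This proves \eqref{jensen}. It passes to the limit, with $Q$ in place of
$Q^\ell$.

The function inside the norm in \eqref{jensen} vanishes at $r=0$. Telescoping
over a time $s\leq t$ with step $\tau\to0$, and using \eqref{surv}, we obtain
\begin{align*}
|u_t(r)|&\leq\|\psi\|_\infty\PP_r(R_s\neq0)
+C\|\psi''\|_\infty\int_0^s\PP_r(R_v\neq0)\,\dd v\\
&\leq C|r|^\alpha\big(\|\psi\|_\infty s^{-b}+\|\psi''\|_\infty s^{1-b}\big),
\end{align*}
where the probabilities refer to the coalescing pair. The choice
$\psi(y)=\gamma^2y^2/(\gamma^2+y^2)$ and $s=\gamma^2$ yields
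\begin{equation}\label{trunc}
\EE\min(\Theta^2,\gamma^2)\leq C|r|^\alpha\gamma^{2-2b}\qquad
(0<\gamma\leq\sqrt t\,).
\end{equation}

In particular $\PP(|\Theta|>\gamma)\leq C|r|^\alpha\gamma^{-2b}$. For $p>2b$
this bounds the contribution of $|\Theta|\leq\sqrt t$ to $\EE|\Theta|^p$ by a
constant times $|r|^\alpha$. Larger values are controlled by \eqref{even}.
This is the upper bound of Theorem \ref{th3}.

For the lower bound, \eqref{second} and \eqref{trunc} allow us to fix $\gamma$
such that $\EE[\Theta^2;|\Theta|>\gamma]\geq C^{-1}|r|^\alpha$ for all small
$r$. The Cauchy--Schwarz inequality and \eqref{even} with $n=4$ then give
$\PP(|\Theta|>\gamma)\geq C'^{-1}|r|^\alpha$. This completes the proof.

\section{Conclusions}

At intermediate compressibility, the sticky Lagrangian families of the
Kraichnan model are governed by the rates at which a cluster breaks into two.
These rates are the moments of a measure on $[0,1]$, and the glue parameter
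sees only its mass. Viscosity and diffusivity select one such measure.
Diffusion spreads a cluster into a Gaussian cloud, the smooth flow stretches
the cloud into a needle, and the flow at and above the viscous scale cuts the
needle. In the limit, tracer increments of order one occur across a distance
$r$ with probability of order $r^{1-a}$. This accounts for the saturation of
the exponents.

Some questions remain. In $d=2,3$ formula \eqref{rates} is not in closed form,
and we do not know whether the normalized measure $\mu$ depends on the shape
of the viscous cutoff. In $d=1$ it does not. Our method is perturbative in
$1/\lambda$ and does not cover the reflecting endpoint $\lambda=0$. We have
also kept the integral scale infinite, as in \cite{GH}. Extending the results
to absolute positions, and hence to flows of kernels in the sense of
\cite{LJR2}, requires a large-scale cutoff that we have not treated.

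\appendix

\section{A pair conditioned to stay apart}\label{app:pair}

Consider a coalescing motion in which $R=X_{1'}-X_1$ starts at $r\neq0$. Let
$\hat\PP$ be the law with density $|R_s|^\alpha/|r|^\alpha$ on the events up
to time $s$. Let $\mathcal K$ be a compact subset of $\RR^d\setminus\{0\}$.

\begin{lemma}\label{pair}
\
\begin{itemize}
\item[(i)] For fixed $s>0$, the $\hat\PP$-law of $R_s$ converges to a law on
$\RR^d\setminus\{0\}$ as $r\to0$. For $d=1$ the limit is taken from one side.
\item[(ii)] Let $W=X_2-X_1$ start in $\mathcal K$. Then
$\sup_{u\leq s}(|R_u|+|W_u-W_0|)\to0$ in $\hat\PP$-probability as $(r,s)\to0$,
uniformly in $W_0$.
\item[(iii)] Let in addition $R'=X_{2'}-X_2$ start at $r'$. For fixed $t>0$,
$\PP(R_t\neq0,\,R'_t\neq0)=o(|r|^\alpha)$ as $(r,r')\to0$, uniformly in $W_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Under $\hat\PP$ the generator of $R$ is, in polar coordinates,
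\[
r^\xi\Big(\partial_r^2+\frac{1+\alpha}r\partial_r\Big)
+\frac a{d-1}\,r^{-z}\Delta_{S^{d-1}} .
\]
So $|R|^{z/2}$ is a multiple of a Bessel process of dimension $2+2b$, which
converges to the one started at zero. For $d=1$ the sign of $R$ is constant.
For $d\geq2$ its direction is an independent spherical Brownian motion run
with the clock $\frac{2a}{d-1}\int_0^s|R_u|^{-z}\dd u$. As $r\to0$ this clock
diverges in probability, since $\int_0^sU_u^{-2}\dd u=\infty$ for a Bessel
process $U$ started at zero. The direction therefore becomes uniform and
independent of the radius.

(ii) Bessel scaling gives $\hat\EE\sup_{u\leq s}|R_u|\leq C(|r|+s^{1/z})$. The
drift of $|R|$ is $(1+\alpha)|R|^{\xi-1}$, so the same bound holds for
$\hat\EE\int_0^s|R_u|^{\xi-1}\dd u$. By Girsanov's theorem $W$ acquires the
drift
\[
\alpha\,\big[D_0(W)+D_0(R)-D_0(W-R)\big]\,R/|R|^2 .
\]
As long as $|R|$ and $|W-W_0|$ are small compared with
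${\rm dist}(0,\mathcal K)$, this drift is $O(1+|R|^{\xi-1})$ and the diffusion
matrix of $W$ is bounded. The claim follows by stopping.

(iii) Let $\zeta$ be the first time at which $|R|+|R'|+|W-W_0|$ reaches
$\frac14{\rm dist}(0,\mathcal K)$. The covariation of $R$ and $R'$ has density
\[
D_0(W+R')+D_0(W-R)-D_0(W)-D_0(W+R'-R).
\]
Before $\zeta$, this mixed second difference is $O(|R||R'|)$. The martingales
$m=|R|^\alpha$ and $m'=|R'|^\alpha$ thus satisfy
$\dd\langle m,m'\rangle\leq Cmm'\dd u$ under $\PP$. So $e^{-Cu}m_um'_u$,
stopped at $\zeta$, is a supermartingale. In terms of $\hat\PP$ this gives
$\hat\EE[m'_s;\zeta>s]\leq e^{Cs}|r'|^\alpha$.

Take $s\leq t/2$ and $\gamma>0$. By the Markov property at time $s$ and
\eqref{surv},
\begin{align*}
|r|^{-\alpha}\,\PP(R_t\neq0,R'_t\neq0)
&\leq C_t\,|r|^{-\alpha}\,\EE\min(m_s,m_s')
=C_t\,\hat\EE\min(1,m'_s/m_s)\\
&\leq C_t\big(\hat\PP(\zeta\leq s)+\hat\PP(m_s\leq\gamma)
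+e^{Cs}|r'|^\alpha/\gamma\big).
\end{align*}
Let $(r,r')\to0$, then $\gamma\to0$, then $s\to0$. The second term vanishes by
(i). The first vanishes by (ii), applied to the particles $2$ and $2'$.
\end{proof}

\section{Collinear clusters in the viscous range}\label{app:line}

\begin{lemma}\label{line}
The limit $\Gamma_{S,T}(s)$ in \eqref{defGamma} exists for every $s\in\RR^N$.
\end{lemma}

\begin{proof}
For $d=1$, $H^1_{S,T}=k^1_{S,T}$ is homogeneous of degree one. Let $d\geq2$
and write $h=h_1$. The function $F(r)=H^1_{S,T}(s_1r,\dots,s_Nr)$ on $\RR^d$
is radial, and $0\leq F(r)\leq Ch(|r|)$.

Solve \eqref{sde} with $\ell=1$ and $\kappa=0$. Let $R$ start at $r$ and $X_i$
at $s_ir$. Since $V(t,0)=0$, $R$ is a pair separation. The second derivatives
of $V$ are bounded in mean square, so $V(s_iR)-s_iV(R)$ has variance
$O(|R|^4)$ per unit time. Gronwall's lemma gives
$\EE|X_i(t)-s_iR_t|^2\leq C|r|^4$ for $t\leq1$. As $H^1_{S,T}$ is invariant and
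$\beta$-H\"older, we get
\[
|Q^1_tF(r)-F(r)|\leq C|r|^{2\beta}\qquad(t\leq1).
\]
Put $\tilde F=\int_0^1Q^1_tF\,\dd t$. Then $\tilde F=F+O(|r|^{2\beta})$, and
$\tilde F(R_t)-\int_0^t(Q^1_1F-F)(R_u)\dd u$ is a martingale.

Let $|r|<\eta\leq1$ and let $\zeta$ be the time at which $|R|$ hits $\eta$.
The bounded martingale $h(|R_{t\wedge\zeta}|)$ converges. Hence $R_t\to0$ on
$\{\zeta=\infty\}$, and $\PP(\zeta<\infty)=h(|r|)/h(\eta)$. The quadratic
variation of $h(|R|)$ has density $2f_1h'^2$, which is at least
$C^{-1}|R|^{2\beta}$ before $\zeta$. Thus
$\EE\int_0^\zeta|R_u|^{2\beta}\dd u\leq Ch(|r|)h(\eta)$. Optional stopping now
yields
\[
\Big|\frac{\tilde F(r)}{h(|r|)}-\frac{\tilde F(\eta e)}{h(\eta)}\Big|
\leq Ch(\eta).
\]
So $\tilde F/h$ has a limit at zero, and $F/h$ has the same limit. It remains
to recall that $h(\eta)\sim c_*\eta^\beta$.
\end{proof}

\section{The linearized flow}\label{app:lin}

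\begin{lemma}\label{lin}
For the system \eqref{linear}, as $\tau\to\infty$ through the integers,
$\EE|Z_1(\tau)-Z_2(\tau)|^\beta\sim J\tau$ and
$\EE\sigma_2^\beta=O(\sqrt\tau)$.
\end{lemma}

\begin{proof}
The distance $|Z_1-Z_2|$ has the generator
$\mathcal L=(cr^2+2)\partial_r^2+(a_2cr+2\frac{d-1}r)\partial_r$. Its speed
density is $\mathsf m(r)=r^{d-1}(1+cr^2/2)^{-(d+\beta)/2}$, of total mass
$\frac12(c/2)^{-d/2}{\rm B}(\frac d2,\frac\beta2)$. The regular solution of
$\mathcal LF=1$ with $F(0)=0$ satisfies
\[
F'(r)=\frac1{(cr^2+2)\,\mathsf m(r)}\int_0^r\mathsf m(r')\,\dd r',
\]
so $F(r)\sim r^\beta/J$ at infinity. Dynkin's formula gives
$\EE F(|Z_1-Z_2|(\tau))=\tau$, which proves the first claim.

For the second, let $d\geq2$ and $p=\beta/2$. Let $A_t$ solve
$\dd A=\dd\mathcal A\,A$ with $A_0=1$. The process $|A_tu|^\beta$ is a
geometric Brownian motion without drift, so $\EE|A_tu|^\beta=|u|^\beta$. By
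isotropy,
\[
\EE|A_tu\wedge A_tv|^p=\vartheta(t)\,|u\wedge v|^p,\qquad
\vartheta(t+s)=\vartheta(t)\vartheta(s).
\]
For orthonormal $e_1,e_2$, the Hadamard and Cauchy--Schwarz inequalities give
$\vartheta(t)\leq\EE(|A_te_1||A_te_2|)^p\leq1$.

Suppose that $\vartheta(1)=1$. Then equality holds for all $t\leq1$, and so
$|A_te_1|=|A_te_2|$ almost surely. Quadratic variations at $t=0$ show that
$\mathcal A_{11}-\mathcal A_{22}$ has zero variance. But this variance is at
least a positive multiple of
$\wp\int(k_1^2-k_2^2)^2|k|^{-d-\xi-2}f_{\rm c}(|k|)\,\dd k>0$. Hence
$\vartheta(1)<1$.

We can write $Z_i(\tau+1)=AZ_i(\tau)+\eta_i$. Here $A$ has the law of $A_1$,
and $(A,\eta_1,\eta_2)$ is independent of the past, with a fixed law and all
moments finite. Subadditivity gives $\EE|Z_i(\tau)|^\beta\leq C\tau$. It also
shows that $v_\tau=\EE|Z_1(\tau)\wedge Z_2(\tau)|^p$ obeys
\[
v_{\tau+1}\leq\vartheta(1)\,v_\tau+C\big(1+\EE|Z_1(\tau)|^p\big)
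\leq\vartheta(1)\,v_\tau+C(1+\sqrt\tau).
\]
Thus $v_\tau=O(\sqrt\tau)$. Finally,
$|Z_1\wedge Z_2|\geq\sigma_1\sigma_2|G_{11}G_{22}-G_{12}G_{21}|$ and
$\sigma_1\geq\sigma_2$, so $\EE\sigma_2^\beta\leq Cv_\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK}
Bernard, D., Gaw\c{e}dzki, K., Kupiainen, A.: ``Slow modes in passive
advection'', J. Stat. Phys. {\bf 90} (1998), 519--569

\bibitem{DGP}
Drivas, T. D., Galeati, L., Pappalettera, U.: ``Anomalous dissipation and
regularization in isotropic Gaussian turbulence'', arXiv:2509.10211

\bibitem{EVE1}
E, W., Vanden-Eijnden, E.: ``Generalized flows, intrinsic stochasticity, and
turbulent transport'', Proc. Natl. Acad. Sci. USA {\bf 97} (2000), 8200--8205

\bibitem{EVE2}
E, W., Vanden-Eijnden, E.: ``Turbulent Prandtl number effect on passive scalar
advection'', Physica D {\bf 152--153} (2001), 636--645

\bibitem{FGV}
Falkovich, G., Gaw\c{e}dzki, K., Vergassola, M.: ``Particles and fields in
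fluid turbulence'', Rev. Mod. Phys. {\bf 73} (2001), 913--975

\bibitem{GH}
Gaw\c{e}dzki, K., Horvai, P.: ``Sticky behavior of fluid particles in the
compressible Kraichnan model'', J. Stat. Phys. {\bf 116} (2004), 1247--1300,
arXiv:nlin/0309027

\bibitem{GV}
Gaw\c{e}dzki, K., Vergassola, M.: ``Phase transition in the passive scalar
advection'', Physica D {\bf 138} (2000), 63--90, arXiv:cond-mat/9811399

\bibitem{HW}
Howitt, C., Warren, J.: ``Consistent families of Brownian motions and
stochastic flows of kernels'', Ann. Probab. {\bf 37} (2009), 1237--1272

\bibitem{Kr}
Kraichnan, R. H.: ``Small-scale structure of a scalar field convected by
turbulence'', Phys. Fluids {\bf 11} (1968), 945--953

\bibitem{LJR1}
Le Jan, Y., Raimond, O.: ``Integration of Brownian vector fields'', Ann.
Probab. {\bf 30} (2002), 826--873

\bibitem{LJR2}
Le Jan, Y., Raimond, O.: ``Flows, coalescence and noise'', Ann. Probab.
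{\bf 32} (2004), 1247--1315

\bibitem{LJR3}
Le Jan, Y., Raimond, O.: ``Sticky flows on the circle and their noises'',
Probab. Theory Relat. Fields {\bf 129} (2004), 63--82

\bibitem{RY}
Revuz, D., Yor, M.: ``Continuous Martingales and Brownian Motion'', Springer,
Berlin 1999

\bibitem{SSS}
Schertzer, E., Sun, R., Swart, J. M.: ``Stochastic flows in the Brownian web
and net'', Mem. Amer. Math. Soc. {\bf 227} (2014), arXiv:1011.3895

\bibitem{SV}
Stroock, D. W., Varadhan, S. R. S.: ``Multidimensional Diffusion Processes'',
Springer, Berlin 1979

\bibitem{W}
Warren, J.: ``Sticky particles and stochastic flows'', arXiv:1409.6946

\end{thebibliography}
\end{document}
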